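# A short proof that the syntactic category of a regular calculus is regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Spivak proved that the internal functions of a regular calculus form a regular category. We give a short, self-contained proof. A single identity shows that a witness can be adjoined to a predicate without changing its consequences. Iterating this step represents predicates by sets, in a way that respects any prescribed finite collection of direct images. The axioms of a regular category are then read off from the category of sets. We also prove that the construction is functorial and recovers every regular category.

## 1. The theorem

We recall the definitions of [1], writing $1,\times,\le,\top$ for its $0,\oplus,\vdash,\mathtt{true}$. Maps compose in the usual order, written $gf$. Relations compose in diagrammatic order, written $\theta;\xi$. Projections are denoted by $\pi$ and diagonals by $\delta$.

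**Regular categories.** A category is *regular* if it has finite limits and coequalizers of kernel pairs, and its regular epimorphisms are stable under pullback. A *regular functor* preserves finite limits and regular epimorphisms. Small regular categories form a category $\mathsf{RgCat}$.

A *po-category* is a category enriched in posets. A regular category $\mathcal R$ has a po-category $\mathrm{Rel}(\mathcal R)$, monoidal under $\times$. Its morphisms from $A$ to $B$ are the subobjects of $A\times B$, composed by pullback and image. Taking graphs is a functor $\mathcal R\to\mathrm{Rel}(\mathcal R)$. The graph of $f$ is left adjoint to its converse, since the two composites are the kernel pair of $f$ and the image of $\langle f,f\rangle$.

**Contexts.** For a set $T$, the category $\mathcal C=\mathsf{FRg}(T)$ has as objects the *contexts* $(n,S,\tau)$, where $S\subseteq T$ is finite and $\tau\colon\underline n=\{1,\dots,n\}\to S$. A map $(n,S,\tau)\to(n',S',\tau')$ exists only if $S'\subseteq S$, and is then a function $u\colon\underline n'\to\underline n$ with $\tau u=\tau'$. In particular, **the hom-sets of $\mathcal C$ are finite**.

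Finite limits in $\mathcal C$ are given by colimits of the sets $\underline n$ and unions of the sets $S$. The kernel pair of the map above has coequalizer $(\operatorname{im}u,S,\tau)$. So the regular epimorphisms are the maps with $u$ injective and $S=S'$. These are stable under pullback, and $\mathcal C$ is regular.

**Regular calculi.** A *regular calculus* is a set $T$ with a lax symmetric monoidal po-functor $P\colon\mathrm{Rel}(\mathcal C)\to\mathsf{Poset}$ whose structure maps
$$\rho_0\colon 1\to P(1),\qquad \rho\colon P(A)\times P(B)\to P(A\times B)$$
have left adjoints. Elements of $P(A)$ are called *predicates*.

For $f\colon A\to B$ in $\mathcal C$, let $f_!\colon P(A)\to P(B)$ and $f^*\colon P(B)\to P(A)$ be the values of $P$ on the graph of $f$ and on its converse. Both are functorial in $f$, and $f_!\dashv f^*$. A relation $\langle a,b\rangle\colon D\rightarrowtail A\times B$ acts as $b_!a^*$.

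A function $F\colon T\to T'$ induces the relabelling functor $\bar F(n,S,\tau)=(n,FS,F\tau)$. A *morphism* $(T,P)\to(T',P')$ is such a function together with a monoidal natural transformation $F^\sharp\colon P\Rightarrow P'\circ\mathrm{Rel}(\bar F)$. This defines the category $\mathsf{RgCalc}$.

**Internal relations.** The objects of $\mathrm{IntRel}_P$ are the pairs $(A,\alpha)$ with $\alpha\in P(A)$. An *internal relation* from $(A,\alpha)$ to $(B,\beta)$ is a predicate $\theta\in P(A\times B)$ with $(\pi_1)_!\theta\le\alpha$ and $(\pi_2)_!\theta\le\beta$. The order is inherited from $P(A\times B)$. Identities and composites are
$$\mathrm{id}_{(A,\alpha)}=\delta_!\alpha,\qquad \theta;\xi=(\pi_{13})_!\,(1\times\delta\times1)^*\rho(\theta,\xi).$$

The central result of [1] is the following.

> **Theorem A.** For every regular calculus $(T,P)$, these data form a po-category $\mathrm{IntRel}_P$, and the category $\mathcal R_P$ of its left adjoints (the *internal functions*) is regular.

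We also prove the statements that accompany it in [1]. The calculus $\mathbf{prd}(\mathcal R)$ of subobjects in $\mathcal R$ is recalled in Section 6.

> **Theorem B.** The assignments $(T,P)\mapsto\mathcal R_P$ and $\mathcal R\mapsto\mathbf{prd}(\mathcal R)$ extend to functors $\mathbf{syn}\colon\mathsf{RgCalc}\to\mathsf{RgCat}$ and $\mathbf{prd}\colon\mathsf{RgCat}\to\mathsf{RgCalc}$. There is an equivalence $\mathcal R\simeq\mathbf{syn}(\mathbf{prd}(\mathcal R))$, natural in $\mathcal R$.

## 2. Earlier proofs and what is new

Both theorems are due to Fong and Spivak [1]. Their proof of Theorem A develops a calculus of string diagrams and uses it to prove fifteen auxiliary statements (Appendices D and E of [1]). These cover the category laws, the characterization of left adjoints, limits, monomorphisms, regular epimorphisms and images.

The other routes I know pass through a general theory.

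* **Relational algebra.** The maps of a unitary tabular allegory form a regular category (Freyd–Scedrov [2]). So do those of a functionally complete bicategory of relations (Carboni–Walters [3], reworked in [4]). The sequel [5] to [1] takes the second route, for a more general notion of calculus.
* **Doctrines.** An elementary existential doctrine has a regular completion, built from predicates and functional relations (Maietti–Pasquali–Rosolini [6]).
* **Deduction.** The syntactic category of a regular theory is shown to be regular by formal derivations [7, D1.4].

Each route is short once its general theorem is granted. Written out in full, it translates $P$ into another formal system and then derives the category laws and universal properties inside that system.

**What is new is a proof that needs none of these derivations.** All the algebra of predicates needed for Theorem A is in Lemma 1. Lemma 2 then reduces the theorem to facts about sets and functions. The proof uses no diagram calculus, modular law or deductive system, and it cites no completeness or embedding theorem.

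Two devices keep Lemma 2 short.

1. We adjoin witnesses for $f_!$ along an arbitrary map $f$. One pullback therefore handles existential quantification, equality and the support sets $S$. No quotient by provable equality is needed.
2. A set interpretation only has to respect finitely many direct images at a time. Since $\mathcal C$ has finite hom-sets, an ordinary sequence of finite steps suffices, however large $T$ and the posets $P(A)$ are.

The underlying ideas are classical. Adjoining witnesses is Henkin's method [8], known in regular logic as the chase; see Forssell–Lumsdaine [9]. Versions for implicational and Boolean doctrines are in [10, 11]. Colimits of representable functors along covers appear in proofs of Barr's embedding theorem [12], which assumes the regularity we want to prove. Lurie [13] defines the syntactic category of a classical first-order theory through its models and checks its properties in sets, as we do in Section 5. The link between monoidal structure and Frobenius reciprocity used in Lemma 1 is also known; see [14].

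## 3. One identity

Fix a regular calculus $(T,P)$.

**Lemma 1.** *Each $P(A)$ has finite meets, each $f^*$ preserves them, and $\rho(\alpha,\beta)=\pi_1^*\alpha\wedge\pi_2^*\beta$. For every pullback square in $\mathcal C$*
$$\begin{array}{ccc} D&\xrightarrow{\ x\ }&A\\ {\scriptstyle p}\big\downarrow&&\big\downarrow{\scriptstyle f}\\ G&\xrightarrow{\ y\ }&B\end{array}$$
*and all $\gamma\in P(G)$ and $\theta\in P(A)$,*
$$p_!(p^*\gamma\wedge x^*\theta)=\gamma\wedge y^*f_!\theta. \tag{1}$$

*Proof.* The maps $\rho_0$, $\rho$ and $f^*$ are right adjoints, so they preserve whatever meets exist. Hence $\rho_0$ picks out a top element of $P(1)$, and pulling it back gives a top element of every $P(A)$.

Unitality and naturality of $\rho$ give $\rho(\alpha,\top)=\pi_1^*\alpha$ and $\rho(\top,\beta)=\pi_2^*\beta$. Since $(\alpha,\beta)$ is the meet of $(\alpha,\top)$ and $(\top,\beta)$, we get $\rho(\alpha,\beta)=\pi_1^*\alpha\wedge\pi_2^*\beta$. For $\alpha,\beta\in P(A)$, applying $\delta^*$ shows that $\alpha\wedge\beta$ exists and equals $\delta^*\rho(\alpha,\beta)$.

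For any pullback square as shown we have $y^*f_!=p_!x^*$, since both sides are the action of the relation $\langle x,p\rangle\colon D\rightarrowtail A\times G$. Apply this to the pullback of $1\times p\colon G\times D\to G\times G$ along $\delta$, and use naturality of $\rho$. For $\xi\in P(D)$ we obtain
$$\gamma\wedge p_!\xi=\delta^*(1\times p)_!\,\rho(\gamma,\xi)=p_!\langle p,1\rangle^*\rho(\gamma,\xi)=p_!(p^*\gamma\wedge\xi).$$
Taking $\xi=x^*\theta$ gives (1). ∎

## 4. Predicates as sets

A *stage* is a pair $(G,\gamma)$ with $\gamma\in P(G)$. A *cover* $p\colon(G',\gamma')\to(G,\gamma)$ is a map $p\colon G'\to G$ of $\mathcal C$ with $p_!\gamma'=\gamma$. Covers compose. A cover satisfies $\gamma'\le p^*\gamma$, so
$$\gamma\le x^*\theta\quad\Longrightarrow\quad\gamma'\le(xp)^*\theta. \tag{2}$$

A *chain* is a sequence of covers $(G_0,\gamma_0)\leftarrow(G_1,\gamma_1)\leftarrow\cdots$. It determines a functor
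$$M\colon\mathcal C\to\mathsf{Set},\qquad MA=\operatorname{colim}_n\,\mathcal C(G_n,A).$$
This functor preserves finite products, because sequential colimits of sets commute with them.

For $\theta\in P(A)$, let $|\theta|\subseteq MA$ consist of the elements having a representative $x\colon G_n\to A$ with $\gamma_n\le x^*\theta$. By (2), this inequality persists at all later stages. It follows that $|\cdot|$ is monotone and that
$$|\top|=MA,\qquad|\theta\wedge\xi|=|\theta|\cap|\xi|,\qquad|f^*\theta|=(Mf)^{-1}|\theta|. \tag{3}$$

For $f\colon A\to B$ and $\theta\in P(A)$, the inequality $\theta\le f^*f_!\theta$ gives $Mf(|\theta|)\subseteq|f_!\theta|$. We say that the chain *respects* $(f,\theta)$ if
$$|f_!\theta|=Mf(|\theta|). \tag{4}$$

**Definition.** A statement about chains holds *almost always* (a.a.) if there is a finite set $K$ of pairs $(f,\theta)$ such that the statement holds for every chain respecting all pairs in $K$.

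Each instance of (4) holds a.a. by definition. If finitely many statements each hold a.a., then so does their conjunction, by taking the union of the sets $K$.

**Lemma 2.** *For $\alpha,\beta\in P(E)$, we have $\alpha\le\beta$ if and only if $|\alpha|\subseteq|\beta|$ almost always.*

*Proof.* One direction is monotonicity. For the other, suppose that $|\alpha|\subseteq|\beta|$ for every chain respecting the finite set $K$. We construct such a chain starting at $(E,\alpha)$.

A *demand* at a stage $(G,\gamma)$ is a triple $(f,\theta,y)$ such that
$$(f\colon A\to B,\ \theta)\in K,\qquad y\colon G\to B,\qquad\gamma\le y^*f_!\theta.$$
A cover $p\colon(G',\gamma')\to(G,\gamma)$ *fulfils* this demand if there is $x\colon G'\to A$ with $fx=yp$ and $\gamma'\le x^*\theta$. Every demand is fulfilled by some cover: form the pullback of Lemma 1 and take the stage $(D,\ p^*\gamma\wedge x^*\theta)$. By (1), $p$ is a cover.

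A stage has only finitely many demands, since $K$ and the hom-sets of $\mathcal C$ are finite. By induction, a single cover fulfils them all. Indeed, suppose that $p$ fulfils some of them and that $(f,\theta,y)$ is another. By (2), $(f,\theta,yp)$ is a demand at the domain of $p$. If $q$ fulfils it, then $pq$ fulfils $(f,\theta,y)$ and, by (2) again, all the earlier demands.

Put $(G_0,\gamma_0)=(E,\alpha)$, and let each cover $(G_{n+1},\gamma_{n+1})\to(G_n,\gamma_n)$ fulfil all demands at stage $n$. For $(f,\theta)\in K$, an element of $|f_!\theta|$ gives a demand at some stage, and the corresponding map $x$ represents a preimage in $|\theta|$. So this chain respects $K$.

The class of $\mathrm{id}_E$ lies in $|\alpha|$, and hence in $|\beta|$. Thus $\gamma_n\le c^*\beta$ for some $n$, where $c\colon G_n\to G_0$ is the composite cover. Therefore $\alpha=c_!\gamma_n\le\beta$. ∎

In particular, two predicates are equal if their sets are a.a. equal.

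**Set-builder notation.** Let $\Phi$ be a formula built from predicates and equalities using $\wedge$ and $\exists$. Each variable is assigned a context, and the free variables are among $x_1,\dots,x_k$, with contexts $A_1,\dots,A_k$. Define a predicate
$$[x_1,\dots,x_k\mid\Phi]\in P(A_1\times\dots\times A_k)$$
by the following rules.

* An atom $\theta(x_{i_1},\dots,x_{i_m})$ denotes $\langle\pi_{i_1},\dots,\pi_{i_m}\rangle^*\theta$.
* Equality is the atom given by $\theta=\delta_!\top$.
* Conjunction denotes the meet.
* An existential quantifier denotes $\pi_!$, where $\pi$ omits the quantified variable.

Only finitely many direct images occur. So by (3) and (4), the set of this predicate is a.a. the ordinary set $\{(x_1,\dots,x_k)\mid\Phi\}$, where variables range over the sets $MA$ and each $\theta$ is read as $|\theta|$. This is only notation, and we need no rules for manipulating it.

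## 5. Proof of Theorem A

For $X=(A,\alpha)$ write $|X|=|\alpha|$. Each instance of an axiom below involves finitely many predicates, so we only ever combine finitely many a.a. statements.

**Step 1: internal relations form a po-category.** Let $X=(A,\alpha)$ and $Y=(B,\beta)$. By (4) and Lemma 2, a predicate $\theta\in P(A\times B)$ is an internal relation from $X$ to $Y$ exactly when $|\theta|\subseteq|X|\times|Y|$ a.a.

By Lemma 1, $\theta;\xi=(\pi_{13})_!(\pi_{12}^*\theta\wedge\pi_{23}^*\xi)$. So a.a. $|\theta;\xi|$ is the ordinary composite $|\theta|;|\xi|$, and $|\mathrm{id}_X|$ is the diagonal of $|X|$. Sets and relations form a po-category. By Lemma 2, identities and composites are therefore internal relations, and composition is associative, unital and monotone.

**Step 2: left adjoints are functions.** A relation $r$ between sets has a right adjoint exactly when it is a function. Indeed, a function is left adjoint to its converse. Conversely, suppose $\mathrm{id}\subseteq r;s$ and $s;r\subseteq\mathrm{id}$. For each $x$, the first inclusion gives $y$ with $r(x,y)$ and $s(y,x)$. The second shows that $r(x,y')$ implies $y'=y$.

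If $\theta$ has a right adjoint $\xi$, then a.a. $|\theta|\dashv|\xi|$, so $|\theta|$ is a.a. a function $|X|\to|Y|$. Conversely, if $|\theta|$ is a.a. such a function, then Step 1 and Lemma 2 show that $[y,x\mid\theta(x,y)]$ is right adjoint to $\theta$. We have proved:

> **(★)** The morphisms $X\to Y$ of $\mathcal R_P$ are the predicates whose sets are a.a. graphs of functions $|X|\to|Y|$. Identities and composites are a.a. those of functions. Parallel morphisms that a.a. give the same function are equal.

To verify a universal property, it is thus enough to know it a.a. in sets and to give a formula for the graph of the mediating function. Existence, commutativity and uniqueness then follow from (★).

**Step 3: finite limits.** The set of $(1,\top)$ is a singleton. The unique function to it from $|(A,\alpha)|$ is given by $[x,z\mid\alpha(x)]$. So $(1,\top)$ is terminal.

Let $f\colon X\to Z$ and $g\colon Y\to Z$ be morphisms, where $X$ and $Y$ have contexts $A$ and $B$. Put
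$$\omega=[x,y\mid\exists z.\ f(x,z)\wedge g(y,z)],\qquad W=(A\times B,\omega).$$
Then $|W|$ is a.a. the fibre product $|X|\times_{|Z|}|Y|$, with projections given by
$$[x,y,x'\mid\omega(x,y)\wedge x=x'],\qquad[x,y,y'\mid\omega(x,y)\wedge y=y'].$$
If $u\colon V\to X$ and $v\colon V\to Y$ satisfy $fu=gv$, the mediating function is given by $[t,x,y\mid u(t,x)\wedge v(t,y)]$. So $W$ is a pullback.

**Step 4: coequalizers of kernel pairs.** For $f\colon X\to Y=(B,\beta)$, put
$$I=\bigl(B,\ [y\mid\exists x.\ f(x,y)]\bigr).$$
Then $|I|$ is a.a. the image of $|f|$. By (★), the predicates $f$ and $\mathrm{id}_I$ are also morphisms $e\colon X\to I$ and $m\colon I\to Y$, and $f=me$. By Step 3 and (★), $e$ coequalizes the kernel pair of $f$.

Suppose $h\colon X\to Z$ also coequalizes this pair. Then a.a. $|h|$ is constant on the fibres of $|f|$, so it factors uniquely through $|e|$. The factor is given by $[y,z\mid\exists x.\ f(x,y)\wedge h(x,z)]$. So $e$ is the coequalizer.

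**Step 5: stability.** *A morphism $f$ is a regular epimorphism exactly when $|f|$ is a.a. surjective.* If $|f|$ is a.a. surjective, then $I=Y$ by Lemma 2, so $f=e$ is a coequalizer. Conversely, a regular epimorphism is the coequalizer of its kernel pair. In that case $m$ is invertible, so a.a. $|m|$ is bijective and $|f|$ is surjective.

Surjections of sets are stable under pullback. By Step 3, so are the regular epimorphisms of $\mathcal R_P$. This proves Theorem A. ∎

## 6. Proof of Theorem B

**The functor $\mathbf{syn}$.** Let $(F,F^\sharp)$ be a morphism of regular calculi. The functor $\bar F$ preserves finite products strictly. By naturality, $F^\sharp$ commutes with every $f_!$ and $f^*$. It also commutes with $\rho_0$ and $\rho$, so it preserves $\top$ and $\wedge=\delta^*\rho$. Hence it commutes with set-builder notation.

Since $F^\sharp$ is also monotone, the assignments
$$(A,\alpha)\mapsto(\bar FA,F^\sharp\alpha),\qquad\theta\mapsto F^\sharp\theta$$
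define a po-functor $\mathrm{IntRel}_P\to\mathrm{IntRel}_{P'}$. It restricts to a functor $\mathcal R_P\to\mathcal R_{P'}$ on left adjoints.

This functor preserves the terminal object and pullbacks of Step 3, which are given by formulas. By Step 5 and Lemma 2, $f\colon X\to(B,\beta)$ is a regular epimorphism exactly when $\beta=[y\mid\exists x.\ f(x,y)]$, and this equation is preserved too. So the functor is regular. Its definition respects identities and composition in $\mathsf{RgCalc}$.

**The functor $\mathbf{prd}$.** Let $\mathcal R$ be regular and put $T=\operatorname{Ob}\mathcal R$. Write $\operatorname{supp}s$ for the image of $s\to1$. Define a functor $\ulcorner-\urcorner\colon\mathcal C\to\mathcal R$ by
$$\ulcorner(n,S,\tau)\urcorner=\prod_{i\le n}\tau(i)\times\prod_{s\in S}\operatorname{supp}s,$$
sending maps to tuples of projections.

A map from $Z$ into this object is a family of maps $Z\to\tau(i)$, subject to the condition that $Z\to1$ factors through $\operatorname{supp}s$ for each $s\in S$. So colimits of the sets $\underline n$ and unions of the sets $S$ become limits, and $\ulcorner-\urcorner$ preserves finite limits. It sends a regular epimorphism to a composite of projections $Z\times t\to Z$ in which $Z$ maps to $\operatorname{supp}t$. Each such projection is a pullback of $t\to\operatorname{supp}t$. Thus $\ulcorner-\urcorner$ is regular.

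The calculus $\mathbf{prd}(\mathcal R)$ is given by
$$P(A)=\operatorname{Sub}\ulcorner A\urcorner=\mathrm{Rel}(\mathcal R)(1,\ulcorner A\urcorner),\qquad\rho_0=\top,\qquad\rho(a,b)=a\times b.$$
A relation $\omega$ acts by composition with $\ulcorner\omega\urcorner$, so $f^*$ is pullback and $f_!$ is image.

Regular functors preserve composition of relations. Applied to $\ulcorner-\urcorner$, this shows that $P$ is a po-functor. Applied to $\times\colon\mathcal R\times\mathcal R\to\mathcal R$, it shows that $\rho$ is natural. Coherence is inherited from $\times$. The left adjoint of $\rho$ takes the images under the two projections, and that of $\rho_0$ is the unique map to $1$. So $P$ is a regular calculus.

A regular functor $H$ preserves products, supports and composition of relations. Hence $\operatorname{Ob}H$ and $a\mapsto Ha$ form a morphism $\mathbf{prd}(H)$, functorially in $H$.

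**The equivalence.** An object of $\mathbf{syn}(\mathbf{prd}(\mathcal R))$ is a pair $(A,r)$ with $r\rightarrowtail\ulcorner A\urcorner$ a subobject, for which we choose a representative. Internal relations from $(A,r)$ to $(B,s)$ are exactly the subobjects of $r\times s$. Identities are diagonals, and the formula in Step 1 is composition by pullback and image, as in $\mathrm{Rel}(\mathcal R)$. Taking graphs therefore gives injections
$$\mathcal R(r,s)\longrightarrow\mathcal R_P\bigl((A,r),(B,s)\bigr) \tag{5}$$
that respect identities and composition.

To see that (5) is surjective, let $\langle g,h\rangle\colon\theta\rightarrowtail r\times s$ be an internal function. By (★) and Lemma 2,
$$r\le[x\mid\exists y.\ \theta(x,y)],\qquad[x,y,y'\mid\theta(x,y)\wedge\theta(x,y')]\le[x,y,y'\mid y=y'].$$
In $\mathcal R$, the first inequality says that $g$ is a regular epimorphism. The second says that $h$ coequalizes the kernel pair of $g$. Thus $h=kg$ for some $k\colon r\to s$. Since $\langle g,h\rangle=\langle1,k\rangle g$ is monic, $g$ is monic and hence invertible. So $\theta$ is the graph of $k$.

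Let $\langle r\rangle$ be the context with one variable of type $r$ and $S=\{r\}$. Then $\ulcorner\langle r\rangle\urcorner=r\times\operatorname{supp}r\cong r$. Define
$$\iota\colon\mathcal R\to\mathbf{syn}(\mathbf{prd}(\mathcal R)),\qquad r\mapsto(\langle r\rangle,\top),\qquad k\mapsto\text{the graph of }k.$$
The bijections (5) show that $\iota$ is fully faithful and that $(A,r)\cong\iota(r)$. So $\iota$ is an equivalence, and its quasi-inverse is the functor $(A,r)\mapsto r$ of [1]. Regular functors preserve top subobjects and graphs, so $\iota$ is strictly natural in $\mathcal R$. ∎
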